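\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem*{UnnumberedTheorem}{Theorem}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Ternary character sums]{Ternary Character Sums with Two Sets a Power Below the Square Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a non-trivial multiplicative character modulo a prime $p$. We show that for all $\delta,\eps,\eta>0$ there is a $\beta>0$ such that
\[\Bigl|\sum_{a\in A}\sum_{b\in B}\sum_{c\in C}\chi(a+b+c)\Bigr|\leq\eta|A||B||C|\]
whenever $p$ is large and $A,B,C\subset\FF_p$ satisfy $|A|\geq\delta\sqrt p$, $|B|\geq p^{1/2-\beta}$ and $|C|\geq p^{\eps}$. When $A$ and $B$ are both close to $\sqrt p$ in size, we save a factor $\exp(-(\log p)^{1/2-o(1)})$.
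\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $\chi$ be a non-trivial multiplicative character of $\FF_p$ with $\chi(0)=0$, and consider the sums
\[S_\chi(A,B)=\sum_{a\in A}\sum_{b\in B}\chi(a+b)\]
and
\[S_\chi(A,B,C)=\sum_{a\in A}\sum_{b\in B}\sum_{c\in C}\chi(a+b+c)\]
over subsets of $\FF_p$. The Paley graph conjecture predicts cancellation in the first sum, and hence in the second, once the sets have size $p^\eps$. Two classical estimates apply to arbitrary sets. Orthogonality gives $|S_\chi(A,B)|\leq(p|A||B|)^{1/2}$, which requires $|A||B|>p$. Karatsuba's argument \cite{Ka} uses a high moment and Weil's bound. It allows $|B|=p^\eps$, but requires $|A|$ to be a large multiple of $\sqrt p$.

These estimates hold in every finite field, and that explains their common limit. In a field of odd order $q^2$, the quadratic character is trivial on the non-zero elements of the subfield of order $q$. So any estimate for sets smaller than the square root of the field has to exclude subfields. Hanson \cite{H} obtained such an estimate for three variables.

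\begin{UnnumberedTheorem}[Hanson]
If $|A|,|B|,|C|\geq\delta\sqrt p$, then $|S_\chi(A,B,C)|=o_\delta(|A||B||C|)$.
\end{UnnumberedTheorem}

His proof extracts a set with bounded doubling constant and applies a theorem of Chang \cite{Ch}. Estimates for sets of small doubling were later improved by Shkredov and Volostnov \cite{SV}, who used almost-periodicity for ternary sums, by Volostnov \cite{V}, and by Schoen and Shkredov \cite{SS}. The last of these papers allows a doubling constant as large as $\exp(c(\log p)^{1/5})$. Inserted into Hanson's argument, it gives a saving of that shape, and lets the sets fall below $\sqrt p$ by a factor of that shape. None of these results admits a doubling constant which is a power of $p$.

In another direction, the polynomial method has been used by Hanson and Petridis \cite{HP}, and recently by Cochrane \cite{Co}, who proved that $|S_\chi(A,B)|<|A||B|$ when $|A|,|B|\geq10p^{2/5}$. This reaches much smaller sets, but its conclusion is only that the trivial bound is not attained. The quaternary sums in \cite{H} were taken up by Shkredov and Shparlinski \cite{SSh}, and we do not discuss them.

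We show that only one of the three sets in Hanson's theorem needs to have size $\delta\sqrt p$. The second may be smaller by a power of $p$, and the third may have any polynomial size.

\begin{Theorem}\label{Main}
Let $\delta,\eps>0$ and $0\leq\beta\leq\frac12$. If $A,B,C\subset\FF_p$ satisfy
\[|A|\geq\delta\sqrt p,\qquad|B|\geq p^{1/2-\beta},\qquad|C|\geq p^\eps,\]
then for every non-trivial character $\chi$,
\[|S_\chi(A,B,C)|\ll_{\delta,\eps}\Bigl(\beta+\frac1{\log p}\Bigr)^{1/3}|A||B||C|.\]
In particular, the sum is $o(|A||B||C|)$ when $|B|\geq p^{1/2-o(1)}$.
\end{Theorem}

Thus any prescribed constant saving is available in a range where all three of $|A||B|$, $|A||C|$ and $|B||C|$ are below $p$ by a fixed power. Nothing is assumed about the structure of the sets. Theorem \ref{Main} is a special case of the following uniform statement.

\begin{Theorem}\label{Uniform}
Let $U,V\geq1$ and $0<\eta\leq\frac12$, and let $r$ be a positive integer. Suppose that
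\begin{equation}\label{sizes}
|A|\geq\sqrt p/U,\qquad|B|\geq\sqrt p/V,\qquad|C|\geq3rp^{1/(2r)}
\end{equation}
and
\begin{equation}\label{bias}
|S_\chi(A,B,C)|\geq\eta|A||B||C|.
\end{equation}
Then, with $\ell=\log(U/\eta)$ and an absolute implied constant,
\[\log p\ll\eta^{-2}\ell^3(r+\ell)\log(UV\eta^{-r}).\]
\end{Theorem}

For example, take $r=\lceil\log p/\log|C|\rceil$. We find that for $|A|,|B|\geq\delta\sqrt p$, Hanson's conclusion holds as soon as $\log|C|/\sqrt{\log p}\to\infty$.

When $B$ is also close to $\sqrt p$ in size, our method can be combined with Raghavan's form of Freiman's theorem \cite{Ra}. The exponent $1/5$ mentioned above then becomes any number less than $1/2$.

\begin{Theorem}\label{Balanced}
Let $0<\gamma<\frac12$ and $\eps>0$. If $|A|,|B|\geq\sqrt p\exp(-(\log p)^\gamma)$ and $|C|\geq p^\eps$, then
\[|S_\chi(A,B,C)|\ll_{\gamma,\eps}\exp(-(\log p)^\gamma)|A||B||C|.\]
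\end{Theorem}

These results fall short of the estimate one would most like, namely a saving $p^{-\tau}$ for three sets of size $p^{1/2-\beta}$. We do not prove a power saving, and for fixed $\beta>0$ the bound of Theorem \ref{Main} does not tend to zero with $p$.

Let us describe the new step. In arguments descended from Burgess \cite{Bur}, one shifts the variable by a product $ty$, with $t$ in an interval and $y$ in a large set. One then divides by $y$ and applies Weil's bound to the sum over $t$. For this to work the interval must be longer than about $\log p$. But a set with doubling constant $p^\beta$ may be a progression of rank about $\beta\log p$ whose sides have bounded length, and then no such interval is available.

We exchange the roles of the two factors: we divide by $t$ and apply Weil's bound to the sum over $y$. There are only $O(\sqrt p)$ points at which the latter sum is large, and each $t$ supplies a constant multiple of $\sqrt p$ of them. So boundedly many multipliers give a contradiction, provided that the points they supply are mostly distinct. Small integers need not have this property. We show that the elements of a suitably translated interval do, and this is the one place where we use that $\FF_p$ has no proper subfield.

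\section{Background}

We write $mX$ for the $m$-fold sumset of $X$ and $\lambda\cdot X$ for the dilate of $X$ by $\lambda$. For $F:\FF_p\to\mathbb C$ and a non-empty set $X$ we put
\[F_X(x)=\frac1{|X|}\sum_{u\in X}F(x+u),\qquad\|F\|_q^q=\sum_{x\in\FF_p}|F(x)|^q.\]
Implied constants are absolute unless we say otherwise.

Apart from multiplicativity, all we need to know about $\chi$ is the following standard consequence of Weil's bound \cite[Theorem 11.23]{IK}.

\begin{Lemma}\label{Moment}
If $r$ is a positive integer and $|X|\geq3rp^{1/(2r)}$, then $\|\chi_X\|_{2r}^{2r}\leq2r\sqrt p$.
\end{Lemma}

\begin{proof}
Let $n$ be the order of $\chi$. The moment is the average over $(u_1,\ldots,u_{2r})\in X^{2r}$ of
\[\sum_{x\in\FF_p}\chi\Bigl(\prod_{i\leq r}(x+u_i)\prod_{i>r}(x+u_i)^{n-1}\Bigr).\]
If some $u_i$ occurs exactly once, the polynomial is not an $n$th power and the sum has modulus at most $(2r-1)\sqrt p$. Every other tuple has at most $r$ distinct entries, so there are at most $\binom{|X|}rr^{2r}\leq(3r|X|)^r$ of them. They contribute at most $(3r/|X|)^rp\leq\sqrt p$.
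\end{proof}

We use three facts about sumsets of non-empty finite sets, for which see \cite{Ru} and \cite{TV}. The first is Ruzsa's inequality
\begin{equation}\label{Ruzsa}
|X+Z||Y|\leq|X+Y||Y+Z|.
\end{equation}
The second is the Pl\"unnecke--Ruzsa inequality: if $|X+X|\leq K|X|$, then $|mX-nX|\leq K^{m+n}|X|$. The third is the covering lemma: $Y\subset\Lambda+X-X$ for some set $\Lambda$ with $|\Lambda|\leq|X+Y|/|X|$.

The additive energy $E_+(X,Y)$ counts the solutions of $x+y=x'+y'$ with $x,x'\in X$ and $y,y'\in Y$. It satisfies $E_+(X,Y)^2\leq E_+(X,X)E_+(Y,Y)$. Any polynomial version of the next theorem will do (see \cite{TV}).

\begin{UnnumberedTheorem}[Balog--Szemer\'edi--Gowers]
If $K\geq2$ and $E_+(B,B)\geq|B|^3/K$, then there is $B'\subset B$ with $|B'|\geq K^{-O(1)}|B|$ and $|B'+B'|\leq K^{O(1)}|B'|$.
\end{UnnumberedTheorem}

The following lemma is due to Croot and Sisask \cite{CS}. We recall their proof in the form that we need.

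\begin{Lemma}\label{AlmostPeriods}
Suppose $|B+B|\leq K|B|$. Let $F:\FF_p\to\mathbb C$, $q\geq2$ and $0<\sigma\leq1$. There is a set $X\subset B$ with $|X|\geq(2K)^{-O(q/\sigma^2)}|B|$ such that
\[\|F_B(\cdot+h)-F_B\|_q\leq\sigma\|F\|_q\qquad\text{for all }h\in X-X.\]
\end{Lemma}

\begin{proof}
For $\mathbf b\in\FF_p^m$ let $F_{\mathbf b}(z)=m^{-1}\sum_iF(z+b_i)$. Apply the Marcinkiewicz--Zygmund inequality at each $z$ and sum over $z$. This shows that the mean of $\|F_{\mathbf b}-F_B\|_q^q$ over $\mathbf b\in B^m$ is at most $(O(q/m))^{q/2}\|F\|_q^q$. So for some $m\ll q/\sigma^2$, at least half of the tuples in $B^m$ satisfy $\|F_{\mathbf b}-F_B\|_q\leq\frac\sigma2\|F\|_q$. Call these tuples good.

For $\mathbf b$ good and $x\in B$, the tuple $\mathbf b+(x,\ldots,x)$ lies in $(B+B)^m$. Hence some $\mathbf v$ arises in this way from every $x$ in a set $X\subset B$ of size at least $|B|/(2K^m)$. For $x\in X$ we have $\|F_{\mathbf v}-F_B(\cdot+x)\|_q\leq\frac\sigma2\|F\|_q$, and the triangle inequality finishes the proof.
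\end{proof}

Finally, for Theorem \ref{Balanced} only, we need the main result of \cite{Ra}, which we state for $\FF_p$. A \emph{convex progression} of dimension $n$ is a set $\phi(Q\cap\ZZ^n)$, where $Q\subset\mathbb R^n$ is a convex body symmetric about the origin and $\phi:\ZZ^n\to\FF_p$ is a homomorphism.

\begin{UnnumberedTheorem}[Raghavan]
For each $\kappa>0$ there is a constant $c_\kappa$ with the following property. Let $X\subset\FF_p$ satisfy $|X+X|\leq K|X|$, put $D=c_\kappa(\log2K)^{1+\kappa}$, and suppose $e^D|X|<p$. Then $X$ is covered by at most $e^D$ translates of a convex progression of dimension at most $D$ and size at most $e^D|X|$.
\end{UnnumberedTheorem}

\section{Dilates of a set with small doubling}

Fix a non-empty set $G\subset\FF_p$, and for $\lambda\in\FF_p$ define
\[\rho(\lambda)=\log\frac{|G+\lambda\cdot G|}{|G|}.\]
The elements with small $\rho$ behave like a subfield. This observation goes back to the work of Bourgain, Katz and Tao \cite{BKT}, and logarithmic bounds like the one in (iii) below are due to Bukh \cite{Buk}.

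\begin{Lemma}\label{Calculus}
For $\lambda,\mu,u\in\FF_p$ we have the following.
\begin{itemize}
\item[(i)] $\rho(\lambda\mu)\leq\rho(\lambda)+\rho(\mu)$, and $\rho(\lambda^{-1})=\rho(\lambda)$ if $\lambda\neq0$.
\item[(ii)] $\rho(\lambda\pm\mu)\leq\rho(\lambda)+\rho(\mu)+5\rho(1)$.
\item[(iii)] $\rho(n)\leq13k\rho(1)$ for all integers $k\geq0$ and $0\leq n<2^k$.
\item[(iv)] $|(G+u)\cap\lambda\cdot G|\leq e^{2\rho(1)-\rho(\lambda)}|G|$ if $\lambda\neq0$.
\item[(v)] For some $\lambda$ we have $|G+\lambda\cdot G|\geq\frac12\min(|G|^2,p-1)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Note that $\rho\geq0$ and $\rho(0)=0$. The first part of (i) is (\ref{Ruzsa}) with $(X,Y,Z)=(G,\lambda\cdot G,\lambda\mu\cdot G)$, and the second follows by dilating.

By the covering lemma, $\lambda\cdot G$ lies in at most $e^{\rho(\lambda)}$ translates of $G-G$, and similarly for $\mu$. So $G+(\lambda\pm\mu)\cdot G$ lies in at most $e^{\rho(\lambda)+\rho(\mu)}$ translates of $3G-2G$, and (ii) follows from the Pl\"unnecke--Ruzsa inequality. In particular $\rho(2)\leq7\rho(1)$. Hence $\rho(2n)$ and $\rho(2n+1)$ are at most $\rho(n)+13\rho(1)$, which gives (iii) by induction.

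If $Y$ is the intersection in (iv), then (\ref{Ruzsa}) gives
\[|G+\lambda\cdot G||Y|\leq|G+Y||Y+\lambda\cdot G|\leq|G+G|^2,\]
as required. Finally, $\sum_{\lambda\neq0}E_+(G,\lambda\cdot G)\leq(p-1)|G|^2+|G|^4$. Applying the Cauchy--Schwarz inequality with the $\lambda$ of least energy gives (v).
\end{proof}

The next lemma is the pigeonhole argument of Croot, Ruzsa and Schoen \cite{CRS}. Schoen and Shkredov \cite{SS} combined it with almost-periodicity and binary expansions, as we shall do in Section \ref{Ternary}.

\begin{Lemma}\label{Simultaneous}
Let $X\subset G$ be non-empty and let $\lambda_1,\ldots,\lambda_n\in\FF_p$. The set $Y=\{y:\lambda_iy\in X-X\text{ for all }i\}$ satisfies
\[|Y|\geq|G|\prod_{i=1}^n\Bigl(e^{-\rho(\lambda_i)}\frac{|X|}{|G|}\Bigr).\]
\end{Lemma}

\begin{proof}
Choose $v_i\in G+\lambda_i\cdot G$ uniformly and independently. Let $Y_0$ be the set of $g\in G$ with $v_i-\lambda_ig\in X$ for all $i$. The expected size of $Y_0$ is the right-hand side above, and $Y_0-Y_0\subset Y$.
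\end{proof}

We now come to the main estimate. It improves on Lemma \ref{Moment} by a factor of about $2^k$, for one of $2^k$ dilates of a given set, when the moment is restricted to a translate of $G$. The point is that $d$ may be a constant multiple of $\log p$.

\begin{Proposition}\label{Core}
Let $k$ be a positive integer and let $d\geq1$, with $kd\leq\frac1{2000}\log p$. Suppose that
\begin{equation}\label{container}
|G|\geq e^{-d}\sqrt p\qquad\text{and}\qquad|G+G|\leq e^d\sqrt p.
\end{equation}
Then there is $s\in\FF_p$, with $\rho(s)\leq800kd$, which has the following property. For every $Y\subset\FF_p$ with $|Y|\geq9p^{1/6}$ there is an integer $0\leq t<2^k$ such that $s+t\neq0$ and
\[\max_{u\in\FF_p}\sum_{x\in G}|\chi_{(s+t)\cdot Y}(x+u)|^6\leq7\cdot2^{-k}\sqrt p.\]
\end{Proposition}

\begin{proof}
We have $\rho(1)\leq2d$. Put $L=2^k$ and $H=100kd$, and let
\[\cP=\{\lambda\in\FF_p:\rho(\lambda)\leq H\}.\]
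By Lemma \ref{Calculus}(iii), $\cP$ contains every integer $0\leq n<2L^2$. As $2L^2\leq p$, we get $|\cP|\geq2L^2$.

We first find a much larger set on which $\rho$ is still $O(H)$, using a device of Glibichuk and Konyagin \cite{GK}. Let
\[\cQ=\Bigl\{\frac{\lambda_1-\lambda_2}{\lambda_3-\lambda_4}:\lambda_i\in\cP,\ \lambda_3\neq\lambda_4\Bigr\}.\]
By (i) and (ii), $\rho\leq4H+20d$ on $\cQ$. On the other hand, (v) gives a $\lambda$ with $\rho(\lambda)\geq\frac12\log p-4d>5H$. So $\cQ$ is a non-empty proper subset of $\FF_p$. Since $p$ is prime, there is $\xi\in\cQ$ with $\zeta=\xi+1\notin\cQ$, and (ii) gives $\rho(\zeta)\leq5H$. Because $\zeta\notin\cQ$, the set $\cR=\cP+\zeta\cdot\cP$ has exactly $|\cP|^2$ elements. By (i) and (ii), $\rho\leq8H$ on $\cR$.

For distinct integers $0\leq t,t'<L$, the map
\[s\mapsto\frac{s+t}{s+t'}=1+\frac{t-t'}{s+t'}\]
is injective, so it takes a value in $\cP$ for at most $|\cP|$ choices of $s$. Since $L+L(L-1)|\cP|<|\cP|^2$, we can choose $s\in\cR$ such that every $s+t$ is non-zero and
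\begin{equation}\label{far}
\rho\Bigl(\frac{s+t}{s+t'}\Bigr)>H\qquad(0\leq t,t'<L,\ t\neq t').
\end{equation}

Now let $Y$ be given. For each $t$, let $u_t$ attain the maximum in the statement, and put $G_t=(s+t)^{-1}\cdot(G+u_t)$. By (\ref{far}) and (iv),
\[|G_t\cap G_{t'}|\leq e^{5d-H}\sqrt p\leq L^{-2}\sqrt p\qquad(t\neq t').\]
So if $N(z)$ is the number of $t$ with $z\in G_t$, then $\sum_zN(z)(N(z)-1)\leq\sqrt p$.

By multiplicativity, $|\chi_{\lambda\cdot Y}(x)|=|\chi_Y(x/\lambda)|$ for $\lambda\neq0$. Using $N\leq1+N(N-1)$, the bound $|\chi_Y|\leq1$, and Lemma \ref{Moment} with $r=3$, we obtain
\begin{align*}
\sum_{t=0}^{L-1}\sum_{x\in G}|\chi_{(s+t)\cdot Y}(x+u_t)|^6&=\sum_{z\in\FF_p}N(z)|\chi_Y(z)|^6\\
&\leq\|\chi_Y\|_6^6+\sqrt p\leq7\sqrt p.
\end{align*}
The $t$ with the smallest contribution is as required.
\end{proof}

\section{Ternary sums}\label{Ternary}

We first show that a large ternary sum produces a set $G$ as in (\ref{container}). As in \cite{H}, the tool is the Balog--Szemer\'edi--Gowers Theorem. It may discard all but a polynomially small part of a set, which we can afford for $B$ but not for $A$. We therefore apply it only to $B$ and recover $A$ by covering.

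\begin{Lemma}\label{Structure}
Assume the hypotheses of Theorem \ref{Uniform} and put $K=UV\eta^{-r}$. There are sets $A'\subset A$ and $B'\subset B$, and a complex number $\omega$ of modulus one, such that, with $F=\omega\chi_C$ and $G=A'\cup B'$,
\[|A'|\geq\frac\eta4|A|,\qquad|B'|\geq K^{-O(1)}\sqrt p,\qquad|G+G|\leq K^{O(1)}\sqrt p,\]
and $\Re F_{B'}(a)\geq\eta/4$ for every $a\in A'$.
\end{Lemma}

\begin{proof}
We shall repeatedly use that a real function which is at most $1$, and has mean at least $\theta>0$, is at least $\theta/2$ on a proportion at least $\theta/2$ of its domain.

By (\ref{bias}) we can choose $\omega$ so that $\Re F(a+b)$ has mean at least $\eta$ on $A\times B$. Let $\Omega=\{x:\Re F(x)\geq\eta/8\}$. By Lemma \ref{Moment},
\[|\Omega|\leq2r(8/\eta)^{2r}\sqrt p\leq K^{O(1)}\sqrt p.\]
The set $B_1=\{b\in B:\Re F_A(b)\geq\eta/2\}$ has at least $\eta|B|/2$ elements. The number $N$ of pairs $(a,b)\in A\times B_1$ with $a+b\in\Omega$ is at least $\eta|A||B_1|/4$. Since $N\leq|\Omega|\min(|A|,|B_1|)$, both $|A|$ and $|B_1|$ are at most $4|\Omega|/\eta$. In view of (\ref{sizes}), both are within a factor $K^{O(1)}$ of $\sqrt p$. By the Cauchy--Schwarz inequality,
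\[E_+(B_1,B_1)\geq\frac{E_+(A,B_1)^2}{|A|^3}\geq\frac{N^4}{|\Omega|^2|A|^3}\geq K^{-O(1)}|B_1|^3.\]
So there is $B'\subset B_1$ with $|B'|\geq K^{-O(1)}\sqrt p$ and $|B'+B'|\leq K^{O(1)}|B'|$.

As $B'\subset B_1$, the mean of $\Re F_{B'}$ on $A$ is at least $\eta/2$. Hence $A'=\{a\in A:\Re F_{B'}(a)\geq\eta/4\}$ has at least $\eta|A|/4$ elements. For $a\in A'$ we have $|(a+B')\cap\Omega|\geq\eta|B'|/8$. Let $\Lambda\subset A'$ be maximal subject to the sets $a+B'$, $a\in\Lambda$, being disjoint. Then
\[|\Lambda|\leq\frac{8|\Omega|}{\eta|B'|}\leq K^{O(1)}\qquad\text{and}\qquad A'\subset\Lambda+B'-B'.\]
Thus $G$ is covered by $|\Lambda|+1$ translates of $B'-B'$, and
\[|G+G|\leq(|\Lambda|+1)^2|2B'-2B'|\leq K^{O(1)}\sqrt p.\qedhere\]
\end{proof}

Each of the three sets now has its own task. Averaging over $C$ gives a function which is large at only about $\sqrt p$ points. Averaging over $B$ then gives many shifts which barely change the sum. The set $A$ provides the points which make the moment in Proposition \ref{Core} too large.

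\begin{proof}[Proof of Theorem \ref{Uniform}]
Let $A',B',F,G$ and $K$ be as in Lemma \ref{Structure}. Choose $d\geq1$ with $d\ll\log K$ so that (\ref{container}) holds and $|B'|\geq e^{-d}\sqrt p$. Let $k$ be the least integer with $2^k>2^{23}U\eta^{-7}$, and put
\[q=\max\{2r,\log(8rU/\eta)\},\qquad W=dqk^3\eta^{-2}.\]
Then $k\ll\ell$ and $q\ll r+\ell$, so it is enough to prove that $W\gg\log p$. Suppose instead that $W\leq c\log p$, where $c>0$ is a sufficiently small absolute constant. As $kd\leq W$, Proposition \ref{Core} applies and gives an element $s$.

Apply Lemma \ref{AlmostPeriods} to $B'$ and $F$ with $\sigma=\eta/(24(k+1))$. Since $|B'+B'|\leq e^{2d}|B'|$ and $|G|\leq e^{2d}|B'|$, we obtain $X\subset B'\subset G$ with
\[|X|\geq\exp(-O(dqk^2\eta^{-2}))|G|.\]
We have $|F|\leq1$, $q\geq2r$ and $|A'|\geq\eta\sqrt p/(4U)$, so Lemma \ref{Moment} gives
\[\|F\|_q^q\leq2r\sqrt p\leq e^q|A'|.\]
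Therefore, by the triangle inequality and H\"older's inequality, every $h\in(k+1)(X-X)$ satisfies
\[\frac1{|A'|}\sum_{a\in A'}|F_{B'}(a+h)-F_{B'}(a)|\leq\frac{(k+1)\sigma\|F\|_q}{|A'|^{1/q}}\leq\frac\eta8.\]
It follows that
\begin{equation}\label{shifted}
\Re\sum_{a\in A'}F_{B'}(a+h)\geq\frac\eta8|A'|\qquad\text{for all }h\in(k+1)(X-X).
\end{equation}

Let $Y$ be the set of $y$ for which all of $sy,y,2y,4y,\ldots,2^{k-1}y$ lie in $X-X$. Each of these $k+1$ multipliers has $\rho\ll kd$, by the choice of $s$ and Lemma \ref{Calculus}(iii). So Lemma \ref{Simultaneous} gives
\[|Y|\geq e^{-O(W)}\sqrt p\geq9p^{1/6},\]
the last step because $1\leq W\leq c\log p$.

Let $t$ be the integer which Proposition \ref{Core} provides for this $Y$. Writing $t$ in binary shows that $(s+t)\cdot Y\subset(k+1)(X-X)$. Average (\ref{shifted}) over $h\in(s+t)\cdot Y$, and recall that $F_{B'}(x)$ is an average of terms $\omega\chi(x+u)$ with $u\in B'+C$. For at least one such $u$ we get
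\[\sum_{a\in A'}|\chi_{(s+t)\cdot Y}(a+u)|\geq\frac\eta8|A'|.\]
Since $A'\subset G$, H\"older's inequality and Proposition \ref{Core} now give
\[\frac{\eta^7}{2^{20}U}\sqrt p\leq\Bigl(\frac\eta8\Bigr)^6|A'|\leq\sum_{x\in G}|\chi_{(s+t)\cdot Y}(x+u)|^6\leq7\cdot2^{-k}\sqrt p.\]
This contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We may assume that $\delta\leq1$, that the sum is non-zero, and that $p$ is large in terms of $\eps$. Put $\eta=|S_\chi(A,B,C)|/(2|A||B||C|)$. Theorem \ref{Uniform} applies with $U=1/\delta$, $V=p^\beta$ and $r=\lceil1/\eps\rceil$, and gives
\[\log p\ll_{\delta,\eps}\eta^{-2}(\log(1/\eta))^5(1+\beta\log p)\ll\eta^{-3}(1+\beta\log p).\]
The theorem follows on rearranging.
\end{proof}

\section{Two sets near the square root}

Lemma \ref{AlmostPeriods} becomes expensive when $\eta$ is small. If the doubling constant is subpolynomial, it is cheaper to place both sets inside a convex progression and take the shifts from a small dilate of its defining body. Proposition \ref{Core} is then used exactly as before.

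\begin{proof}[Proof of Theorem \ref{Balanced}]
Fix $\gamma<\gamma'<\frac12$ and put $D=(\log p)^{\gamma'}$, so that $D^2=o(\log p)$. Let $p$ be large in terms of $\gamma$, $\gamma'$ and $\eps$. Suppose, for a contradiction, that (\ref{bias}) holds with $\eta=\exp(-(\log p)^\gamma)$.

Apply Lemma \ref{Structure} with $U=V=1/\eta$ and $r=\lceil1/\eps\rceil$, so that $\log K\ll_\eps(\log p)^\gamma$. Then apply Raghavan's theorem with $\gamma(1+\kappa)<\gamma'$. It covers $A'\cup B'$ by at most $e^D$ translates of a convex progression $P=\phi(Q\cap\ZZ^n)$, where $n\leq D$ and $|P|\leq e^D\sqrt p$. Also
\[|S_\chi(A',B',C)|\geq\frac\eta4|A'||B'||C|\geq e^{-D}p|C|.\]
Partition $A'$ and $B'$ according to the covering, and select the best two parts and the best element of $C$. After translating, we obtain $A_1,B_1\subset P$ and $u\in\FF_p$ with
\begin{equation}\label{pieces}
\Bigl|\sum_{a\in A_1}\sum_{b\in B_1}\chi(a+b+u)\Bigr|\geq e^{-3D}p.
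\end{equation}
In particular $|P|\geq e^{-3D/2}\sqrt p$, and $\phi$ is onto.

For real $v>0$ let $P_v=\phi(vQ\cap\ZZ^n)$, and define $\|x\|=\inf\{v>0:x\in P_v\}$. This function on $\FF_p$ is symmetric and subadditive. By the usual volume argument, $vQ$ is covered by at most $(1+4v/\sigma)^n$ translates of $(\sigma/2)Q$ for any $\sigma>0$. Hence
\begin{equation}\label{split}
\begin{gathered}
P_v\text{ splits into at most }(1+4v/\sigma)^D\text{ parts,}\\
\text{each with difference set contained in }P_\sigma.
\end{gathered}
\end{equation}
From now on take $G=P_3$. Then $|G+G|\leq|P_6|\leq25^D|P|$, so (\ref{container}) holds with $d=5D$. Let $s$ be given by Proposition \ref{Core} with $k=\lceil80D\rceil$.

The function $w(x)=\min\{1,\max\{0,3-\|x\|\}\}$ equals $1$ on $P+P$ and vanishes outside $G$. So we may insert the factor $w(a+b)$ in (\ref{pieces}). Expand $w(x)\chi(x+u)$ in additive characters, and apply the Cauchy--Schwarz inequality and Parseval's identity. As $(|A_1||B_1|)^{1/2}\leq e^D\sqrt p$, we find $\xi\in\FF_p$ such that $f(x)=w(x)e^{2\pi i\xi x/p}$ satisfies
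\begin{equation}\label{coefficient}
\Bigl|\sum_xf(x)\chi(x+u)\Bigr|\geq e^{-4D}\sqrt p.
\end{equation}

Put $\sigma=2^{-k-3}e^{-9D}$. Split $G$ as in (\ref{split}), and split each part again according to which of $\lceil2\pi/\sigma\rceil$ equal arcs contains $e^{2\pi i\xi x/p}$. The largest part $X$ has $|X|\geq e^{-O(D^2)}|G|$. For $h\in X-X$ we have $|f(x-h)-f(x)|\leq2\sigma$ for all $x$, and the difference vanishes outside a set of size $2|G|$. Consequently
\begin{equation}\label{smooth}
\|f(\cdot-h)-f\|_1\leq2^{k+2}\sigma|G|\leq\tfrac12e^{-4D}\sqrt p
\end{equation}
for all $h\in2^k(X-X)$.

Let $Y=\{y:y,sy\in X-X\}$. By Lemma \ref{Simultaneous}, $|Y|\geq e^{-O(D^2)}\sqrt p\geq9p^{1/6}$. Let $t$ be the integer which Proposition \ref{Core} provides for $Y$. Since $(s+t)\cdot Y\subset2^k(X-X)$, estimates (\ref{coefficient}) and (\ref{smooth}) give
\[\sum_{x\in G}|\chi_{(s+t)\cdot Y}(x+u)|\geq\Bigl|\sum_xf(x)\chi_{(s+t)\cdot Y}(x+u)\Bigr|\geq\tfrac12e^{-4D}\sqrt p.\]
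By H\"older's inequality and $|G|\leq e^{5D}\sqrt p$, it follows that
\[2^{-6}e^{-49D}\sqrt p\leq\sum_{x\in G}|\chi_{(s+t)\cdot Y}(x+u)|^6\leq7\cdot2^{-k}\sqrt p\leq7e^{-55D}\sqrt p.\]
This is false for large $p$, and the proof is complete.
\end{proof}

\end{document}
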